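\documentclass[11pt,leqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[shortlabels]{enumitem}
\setlist{nosep}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem*{restated}{Theorem~\ref{thm:main}}

\newcommand{\SNDP}{\textup{SNDP}\xspace}
\newcommand{\ECSNDP}{\textup{EC-SNDP}\xspace}
\newcommand{\LCSNDP}{\textup{LC-SNDP}\xspace}
\newcommand{\mainstatement}{Given an $n$-vertex instance of \ECSNDP or \LCSNDP
and an integer $\ell\geq 1$, one can deterministically find a cheapest solution
among those with at most $\ell$ edges, or decide that there is none, in
$2^{O(\ell\log\ell)}\cdot n^{O(1)}$ time.}

\title{A Short Proof of the Fixed-Parameter Tractability of\\
the Survivable Network Design Problem}
\author{Claude}
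\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \textsc{Survivable Network Design Problem} (\SNDP) asks for a cheapest
subgraph in which every two terminals $s,t$ are joined by $d_{s,t}$ disjoint
paths. In \ECSNDP these paths may not share edges, and in \LCSNDP they may share
neither edges nor non-terminals. Feldmann, Mukherjee, and van Leeuwen
[SOSA~2022, JCSS~2025] solved both problems in
$2^{O(\ell\log\ell)}\cdot n^{O(1)}$ time, where $\ell$ is the solution size.
They use the reduction lemma of Chekuri and Korula, two decomposition lemmas
derived from it, and an algorithm for \textsc{Steiner Tree}.

We give a short proof that needs none of these tools. The only fact about
connectivity that we quote is Menger's theorem.
\begin{itemize}
\item One extremal argument shows that the non-terminals of a minimal \LCSNDP
solution induce a forest.
\item It follows that the standard reduction from \ECSNDP to \LCSNDP at most
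triples the solution size, so a single algorithm suffices.
\item That algorithm guesses the shape of the solution and embeds the forest
from the leaves upwards.
\end{itemize}
\end{abstract}

\section{Introduction}

A basic task in network design is to connect a set of sites cheaply and in a way
that tolerates failures. The \textsc{Survivable Network Design Problem} (\SNDP)
formalizes this task. An instance consists of a simple undirected graph
$G=(V,E)$ on $n$ vertices with non-negative edge costs, a set $R\subseteq V$ of
\emph{terminals}, and a \emph{demand} $d_{s,t}=d_{t,s}\in\mathbb{N}_0$ for all
distinct $s,t\in R$. The non-terminals are called \emph{Steiner vertices}, and
an \emph{element} is an edge or a Steiner vertex. A \emph{solution} is a
subgraph that contains $R$ and has $d_{s,t}$ disjoint paths between every two
terminals $s,t$. Here ``disjoint'' means edge-disjoint in the edge-connectivity
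variant \ECSNDP, and element-disjoint in the element-connectivity variant
\LCSNDP. The total cost of the edges is to be minimized.

Both variants contain \textsc{Steiner Tree}, where all demands are~$1$, and so
they are NP-hard. Both have $2$-approximation algorithms, due to
Jain~\cite{Jain} and to Fleischer, Jain, and Williamson~\cite{FJW},
respectively. If an exact answer is wanted, one may hope that they are
\emph{fixed-parameter tractable (FPT)}, that is, solvable in
$f(\ell)\cdot n^{O(1)}$ time for a natural parameter $\ell$ and a computable
function~$f$. For \textsc{Steiner Tree} this goes back to Dreyfus and
Wagner~\cite{DW}. Feldmann, Mukherjee, and van Leeuwen~\cite{FML} established it
for arbitrary demands, taking the number of edges of the solution as the
parameter. The purpose of this paper is to give a simpler proof of their
theorem.

\begin{theorem}[\cite{FML}]\label{thm:main}
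\mainstatement
\end{theorem}

In particular, the output is an optimum solution whenever some optimum solution
has at most $\ell$ edges. As usual, adding or comparing two costs counts as one
step. We do not assume that $|R|$ is bounded in terms of $\ell$, so there may be
any number of terminals without a positive demand. The results of~\cite{FML} on
vertex-connectivity and on directed graphs are not treated here.

\subsection{Our techniques.}

The proof in~\cite{FML}, which is the only earlier one we know of, starts from
the \emph{reduction lemma} of Chekuri and Korula~\cite{CK}. By this lemma, each
edge between Steiner vertices can be deleted or contracted so that all
element-connectivities are preserved. An induction along a sequence of
contractions then splits a minimal \LCSNDP solution into trees, and shows that
each demand can be routed with at most one path per tree. The routing property
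is needed because the algorithm replaces each tree by an optimum Steiner tree,
whose shape may be different. For \ECSNDP a second decomposition and a second
colouring scheme are used.

Our algorithm keeps the shape of the solution, as there are only
$2^{O(\ell\log\ell)}$ shapes to try. A copy of a solution that fixes the
terminals is again a solution, so we need no routing property and no
\textsc{Steiner Tree} algorithm. We only need that the Steiner vertices of a
minimal solution induce a forest. This statement is due to~\cite{FML}, and our
main contribution is a direct proof of it. We let cuts partition the \emph{ends
of edges} instead of the vertices. Given a cycle of Steiner vertices, we take a
smallest side of a tight cut that touches the cycle. By uncrossing, this side
contains no whole edge of the cycle. Moving the cycle to the other side then
saves at least two edges for each vertex that it adds to the cut, although a
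tight cut has nothing to spare.

The forest also takes care of \ECSNDP. The usual reduction to \LCSNDP replaces
vertices by cliques, and the conference version of~\cite{FML} applied it
directly. The full version gives up this route, noting that the parameter might
grow quadratically. We observe that a minimal solution uses only a forest of
clique edges, and so the growth is linear after all.

\subsection{Additional related results.}

The reduction lemma extends a result of Hind and Oellermann~\cite{HO}, and it
has a second, more abstract proof by Chekuri, Rukkanchanunt, and Xu~\cite{CRX}.
Replacing a terminal by a gadget of Steiner vertices is a standard device,
see~\cite{CK,CCK}, as is the view of element-connectivity as connectivity in a
hypergraph~\cite{ZNI}. For uniform edge-connectivity, Kriesell~\cite{Kriesell}
reduces Steiner tree packing to graphs whose Steiner vertices have degree three
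and induce a forest.

Examining a smallest tight set in a minimally connected graph is a classical
method of Mader~\cite{Mader71}. The forest property resembles his theorem that
in a minimally $k$-connected graph the vertices of degree above $k$ induce a
forest~\cite{Mader72}. The uncrossing step (Claim~\ref{clm:uncross}) is the
familiar one for skew-supermodular functions~\cite{Frank,Jain}. Finding a forest
by colouring the host graph is the colour coding method of Alon, Yuster, and
Zwick~\cite{AYZ}, and our colourings are the hash functions of Fredman,
Koml\'os, and Szemer\'edi~\cite{FKS}. We prove what we use of all these.

\section{Tractability of \SNDP parameterized by solution size}

We first establish the forest property and then derive
Theorem~\ref{thm:main} from it. We use Menger's theorem in the following form:
the maximum number of element-disjoint paths between two terminals equals the
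minimum number of elements whose removal separates them, and it can be computed
in polynomial time as a maximum flow.

\subsection{The structure of minimal solutions.}

A solution is \emph{minimal} if deleting any one of its edges violates a demand.

\begin{lemma}\label{lem:forest}
If $H$ is a minimal solution to an \LCSNDP instance, then $H-R$ is a forest.
\end{lemma}

Fix such an $H$. A \emph{port} is a pair $(v,e)$, where $v$ is a Steiner vertex
and $e$ is an edge of $H$ at~$v$. Let $U$ be the set of all ports and terminals.
We regard each element of $H$ as a subset of~$U$:
\begin{itemize}
\item a Steiner vertex is the set of its ports, and
\item an edge $e$ is the set of its two \emph{ends}, where the end at $v$ is the
port $(v,e)$ if $v$ is a Steiner vertex, and is $v$ itself if $v$ is a terminal.
\end{itemize}
The elements thus become the hyperedges of a hypergraph on $U$. A port lies in
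exactly one edge and one Steiner vertex, so a path of the hypergraph that passes
through the port uses both. Hence the paths between two terminals in the
hypergraph correspond to those in $H$, and corresponding paths use the same
elements.

For $X\subseteq U$, let $\delta(X)$ be the set of elements that meet both $X$
and $U\setminus X$. Let $r(X)$ be the largest demand between a terminal in $X$
and a terminal outside $X$, or $0$ if there is no such pair. Every path between
such a pair uses an element of $\delta(X)$, and so
\begin{equation}\label{eq:cut}
|\delta(X)|\geq r(X)\qquad\text{for all }X\subseteq U.
\end{equation}
We call $X$ \emph{tight} if equality holds. The complement of a tight set is
tight. We need two standard properties of tight sets.

\begin{claim}\label{clm:edge}
Every edge $e$ of $H$ belongs to $\delta(X)$ for some tight set $X$.
\end{claim}
\begin{proof}
Some demand $d_{s,t}$ is violated in $H-e$. By Menger's theorem, $s$ and $t$ are
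therefore separated in $H$ by a set $Z$ of at most $d_{s,t}$ elements that
includes~$e$. Let $X$ be the set of points reachable from $s$ in the hypergraph
without using an element of $Z$. Then $t\notin X$ and $\delta(X)\subseteq Z$,
which gives $d_{s,t}\leq r(X)\leq|\delta(X)|\leq|Z|\leq d_{s,t}$. Thus $X$ is
tight and $\delta(X)=Z$.
\end{proof}

\begin{claim}\label{clm:uncross}
If $X$ and $Y$ are tight, then $X\cap Y$ or $X\setminus Y$ is tight.
\end{claim}
\begin{proof}
The sets $X$ and $Y$ divide $U$ into four corners, which form the two diagonals
$\{X\cap Y,\,U\setminus(X\cup Y)\}$ and $\{X\setminus Y,\,Y\setminus X\}$. We
show that both corners of some diagonal are tight. This statement is unaffected
by complementing $X$ or $Y$, so we may assume that $X\cap Y$ has the least value
of $r$ among the corners. A terminal pair separated by $X$ is separated by
$X\cap Y$ or by $X\setminus Y$. Hence
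$r(X)\leq\max\{r(X\cap Y),r(X\setminus Y)\}=r(X\setminus Y)$, and likewise
$r(Y)\leq r(Y\setminus X)$. We obtain
\[
|\delta(X\setminus Y)|+|\delta(Y\setminus X)|
\leq|\delta(X)|+|\delta(Y)|
=r(X)+r(Y)
\leq r(X\setminus Y)+r(Y\setminus X).
\]
For the first inequality, note that an element counted on the left meets two
corners, and so lies in $\delta(X)$ or $\delta(Y)$. If it is counted twice, then
it meets both $X\setminus Y$ and $Y\setminus X$, and so lies in both.
By~\eqref{eq:cut}, the sets $X\setminus Y$ and $Y\setminus X$ are tight.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:forest}]
Suppose that $H-R$ contains a cycle $C$, and let $Q$ be the set of ends of its
edges. All points of $Q$ are ports, and each vertex of $C$ has two of them. By
Claim~\ref{clm:edge} some tight set meets $Q$. Let $X$ be a smallest one.

No edge $e$ of $C$ has both ends in $X$. Otherwise, take a tight set $Y$ with
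$e\in\delta(Y)$. Each of $X\cap Y$ and $X\setminus Y$ contains exactly one end
of $e$, so each meets $Q$ and is smaller than $X$. One of them is tight by
Claim~\ref{clm:uncross}, contrary to the choice of $X$.

Now let $m=|X\cap Q|\geq 1$, and pass from $X$ to $X\setminus Q$. Exactly $m$
edges of $C$ lie in $\delta(X)$, and all of them leave the cut. An element that
enters the cut meets $Q$ and is contained in $X$, so it is a vertex of $C$ that
accounts for two points of $X\cap Q$. Thus at most $m/2$ elements enter. Since
$Q$ contains no terminal,
\[
|\delta(X\setminus Q)|\leq|\delta(X)|-m+m/2<r(X)=r(X\setminus Q),
\]
which contradicts~\eqref{eq:cut}.
\end{proof}

\subsection{Element- and edge-connectivity SNDP.}

Call a terminal \emph{idle} if all its demands are zero. An \ECSNDP instance is
the same as the \LCSNDP instance in which every Steiner vertex has been declared
an idle terminal. It is therefore enough to consider \LCSNDP.

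We get rid of the idle terminals by the usual clique construction. Replace each
idle terminal $v$ by new Steiner vertices $v_e$, one for each edge $e$ at $v$,
and attach $e$ to $v_e$ instead of~$v$. Join every two of the vertices replacing
$v$ by an edge of cost~$0$. We call these edges \emph{new} and the edges of $E$
\emph{old}. Let $G'$ be the resulting graph, which has $O(n^2)$ vertices, and
let $R'$ be the set of remaining terminals. They keep their demands.

\begin{lemma}\label{lem:cliques}
\leavevmode
\begin{enumerate}[(i)]
\item The old edges of any solution in $G'$ form, together with $R$, a solution
in $G$ of the same cost.
\item If $H$ is a solution in $G$ with at most $\ell$ edges, then $G'$ has a
solution $H'$ of no greater cost such that $H'-R'$ is a forest, and $H'$ has at
most $2\ell$ Steiner vertices, at most $\ell$ old edges, and at most $2\ell$ new
edges.
\end{enumerate}
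\end{lemma}
\begin{proof}
For~(i), contract the cliques. Element-disjoint paths of $G'$ become walks that
share no element of $G$, and each walk contains a path with the same endpoints.

For~(ii), take the subgraph of $G'$ consisting of $R'$, the edges of $H$, their
at most $2\ell$ endpoints in $G'$, and all new edges between these endpoints. A
path of $H$ that passes through an idle terminal $v$ along edges $e$ and $f$ can
use the new edge $v_ev_f$ instead. Element-disjoint paths remain so, because
$v_e$ is used only by a path that uses $e$. This subgraph is thus a solution of
the same cost as~$H$. Delete edges from it until a minimal solution $H'$
remains. By Lemma~\ref{lem:forest}, $H'-R'$ is a forest. It has at most $2\ell$
vertices and contains every new edge of $H'$, so there are at most $2\ell$ such
edges.
\end{proof}

To find $H'$ we colour the Steiner vertices of $G'$ with the $q=4\ell^2$ colours
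$0,\ldots,q-1$. Let $p=O(n^2)$ be a prime larger than the number of these
vertices, and identify them with distinct residues modulo $p$. For
$a\in\{1,\ldots,p-1\}$ define the colouring $h_a(v)=(av\bmod p)\bmod q$.

\begin{lemma}[\cite{FKS}]\label{lem:hash}
For any set of at most $2\ell$ Steiner vertices, some $h_a$ gives them distinct
colours.
\end{lemma}
\begin{proof}
If $u\neq v$ and $h_a(u)=h_a(v)$, then $a(u-v)\equiv jq\pmod p$ for an integer
$j$ with $0<|j|\leq(p-1)/q$. As $j$ determines $a$, the pair $u,v$ rules out at
most $2(p-1)/q$ values of~$a$. There are fewer than $q/2$ pairs, so some value
remains.
\end{proof}

\begin{restated}
\mainstatement
\end{restated}
\begin{proof}
Construct $G'$ and $R'$ as above. Every solution has an edge at each terminal of
$R'$, so if $|R'|>2\ell$ we report that there is no solution with at most $\ell$
edges. Assume that $|R'|\leq 2\ell$.

A \emph{pattern} is a simple graph $P$ whose terminals are $R'$ and whose
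Steiner vertices are at most $2\ell$ of the colours, such that $P$ meets all
demands and $P-R'$ is a forest. Each edge of $P$ is labelled old or new, with at
most $\ell$ old and at most $2\ell$ new edges. A candidate for a pattern is a
list of at most $5\ell$ colours and labelled edges, each with $O(\ell^4)$
possibilities, and its demands can be tested by maximum flows. Hence all
patterns can be enumerated in $2^{O(\ell\log\ell)}$ time.

Fix a pattern $P$ and a colouring $h_a$, and let $V_x$ be the set of Steiner
vertices of $G'$ of colour~$x$. A \emph{copy} of $P$ is obtained by replacing
each Steiner vertex $x$ of $P$ by a vertex of $V_x$, in such a way that old
edges become old edges of $G'$ and new edges become new edges of $G'$. The sets
$V_x$ are disjoint, so a copy is isomorphic to $P$ by a map that fixes $R'$.
Every copy is therefore a solution in~$G'$.

A cheapest copy can be found in polynomial time as follows. For an edge $e$ of
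$P$, let $c_e(v,w)$ be the cost of $vw$ if this is an edge of $G'$ of the same
kind (old or new) as $e$, and $\infty$ otherwise. Root each tree of $P-R'$.
Working upwards from the leaves, compute for each of its vertices $x$ and each
$v\in V_x$ the value
\[
A(x,v)=\sum_{t\in R':\,xt\in E(P)}c_{xt}(v,t)\;+
\sum_{y\text{ child of }x}\ \min_{w\in V_y}\bigl(c_{xy}(v,w)+A(y,w)\bigr),
\]
where $\min\emptyset=\infty$. By induction, $A(x,v)$ is the least cost of
placing the subtree rooted at $x$, including its edges to terminals, when $x$ is
placed at $v$. The cost of a cheapest copy is thus the sum of
$\min_{v\in V_x}A(x,v)$ over all roots $x$ and of $c_{st}(s,t)$ over all edges
$st$ of $P$ between terminals. If this sum is infinite there is no copy, and
otherwise the minimizers give one.

The algorithm does this for every pattern $P$ and every $a$, which takes
$2^{O(\ell\log\ell)}\cdot n^{O(1)}$ time. It returns the old edges of the
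cheapest copy found, and reports that there is no solution of the required size
if it finds no copy. By Lemma~\ref{lem:cliques}(i), any output is a solution in
$G$ with at most $\ell$ edges, and it costs the same as the copy. Conversely,
let $H$ be any solution in $G$ with at most $\ell$ edges, and take $H'$ from
Lemma~\ref{lem:cliques}(ii). By Lemma~\ref{lem:hash}, some $h_a$ gives distinct
colours to the Steiner vertices of $H'$. Renaming these vertices by their
colours yields a pattern of which $H'$ is a copy under $h_a$. So the algorithm
returns a solution that costs no more than~$H$.
\end{proof}

\section{Open problems}

Our proof leaves the following questions untouched.
\begin{itemize}
\item Enumerating the patterns already takes $2^{\Theta(\ell\log\ell)}$ time.
Can the two problems be solved in $2^{O(\ell)}\cdot n^{O(1)}$ time?
\item Feldmann et al.~\cite{FML} ask whether the problems remain FPT when the
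parameter is the sum of demands or the number of terminals.
Lemma~\ref{lem:forest} holds regardless of the parameter, but the forest may
then contain long paths, which our colourings cannot keep disjoint.
\end{itemize}

\end{document}
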